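\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{parraf}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\FU}{\mathfrak U}
\newcommand{\FV}{\mathfrak V}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\HB}{\widehat B}
\newcommand{\HC}{\widehat C}
\newcommand{\sfn}{\mathsf{NFS}}
\newcommand{\imp}{\Rightarrow}
\DeclareMathOperator{\spf}{Spf}

\begin{document}

\title[Local structure of smooth maps of formal schemes]
{A first-order proof of the local structure theorems for smooth maps of
formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

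\begin{abstract}
Alonso, Jerem\'{\i}as and P\'erez proved that a smooth (\'etale) morphism of
locally noetherian formal schemes is, locally on its source, obtained by
completing an adic smooth (\'etale) one. We give a short proof that starts
from the definitions. The adic morphism is written down from polynomial
equations of the first infinitesimal neighborhood of a subscheme of
definition, and the verification uses little more than Taylor's formula and
Nakayama's lemma. One construction covers the smooth, \'etale and unramified
cases. We also prove directly their characterization of completion morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Completing a smooth scheme along a closed subscheme, however singular,
produces a smooth formal scheme. Its structure morphism is seldom adic, and
the ordinary schemes $X_0\subset X_1\subset\cdots$ of which it is the limit
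need not be smooth. So the smoothness of a general morphism of formal schemes
cannot be studied one level at a time. A theorem of Alonso, Jerem\'{\i}as and
P\'erez says that completion accounts for the whole difficulty: locally, every
smooth morphism is the composite of a completion morphism and an adic smooth
morphism \cite[Theorem 7.13]{AJP2}. There are companion statements for
unramified and \'etale morphisms \cite[Theorems 7.11 and 7.12]{AJP2}. Such
factorizations reduce questions to the adic case; see \cite[\S2]{K} for an
application.

The only earlier proof known to us is the original one. It treats unramified
morphisms first, through the local structure theorem for unramified morphisms
of schemes \cite[(18.4.7)]{EGA4} and the invariance of \'etale schemes under
nilpotent thickenings \cite[(18.1.2)]{EGA4}. The \'etale case then follows
from a characterization of completion morphisms \cite[Theorem 7.5]{AJP2}. The
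smooth case is reduced to the \'etale one by means of \'etale coordinates,
which go back to Yekutieli \cite[Proposition 1.11]{Y} and require the theory
of complete modules of differentials developed in \cite{AJP1}.

None of these results is used here. Our starting point is to work with $X_1$
instead of $X_0$. Let $A$ be a $J$-adic ring with $\spf(A)$ smooth over
$\spf(B)$. The algebra $A/J^2$ is of finite type, so it is given by polynomial
equations. Keep a maximal set of them with linearly independent gradients at
a given point. Near that point they define a smooth $B$-algebra $C$, and
Taylor's formula shows that $C/I^2=A/J^2$, where $I$ is the ideal of $X_0$.
Since both $C$ and $A$ have the lifting property, this identification lifts in
both directions, and $A$ is the $I$-adic completion of $C$.

Both steps have classical models. Selecting equations by the rank of the
Jacobian matrix, and discarding the others by a splitting and Nakayama's
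lemma, is the usual proof of the Jacobian criterion for ordinary schemes; see
Johnson \cite{J} for an elementary account. Lifting in both directions is how
Schlessinger proves the uniqueness of hulls
\cite[Lemma 1.1 and Proposition 2.9]{S}. Recognizing a completion from an
approximation modulo the square of an ideal is familiar from Artin's
algebraization theorem \cite{A}. What we add is the observation that the
Jacobian argument can be applied to the possibly singular algebra $A/J^2$, and
that it yields exactly the hypothesis of Schlessinger's argument.

The paper is arranged as follows. Section \ref{sec1} fixes the terminology and
recalls standard smooth algebras. Section \ref{sec2} recognizes pseudo-closed
immersions and completions modulo $J^2$, and Section \ref{sec3} chooses the
equations. The main results are in Section \ref{sec4}. Theorem \ref{main}
gives the three factorizations, under the same hypotheses as in \cite{AJP2}.
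Theorem \ref{compl} is the characterization of completion morphisms. It is no
longer needed for the factorizations, but the same methods prove it.

\section{Preliminaries}\label{sec1}

We work in the category $\sfn$ of locally noetherian formal schemes, for which
the reference is \cite[\S10]{EGA1}. From \cite{AJP1} and \cite{AJP2} we take
only definitions.

\begin{parraf}\label{defs}
Let $f\colon\FX\to\FY$ be in $\sfn$. Ideals of definition
$\CJ\subset\CO_\FX$ and $\CK\subset\CO_\FY$ with $f^*(\CK)\CO_\FX\subset\CJ$
give morphisms of schemes
\[
f_n\colon X_n=(\FX,\CO_\FX/\CJ^{n+1})\longrightarrow
Y_n=(\FY,\CO_\FY/\CK^{n+1}),\qquad n\ge0 .
\]
One calls $f$ of \emph{pseudo-finite type} if $f_0$ is of finite type, and a
\emph{pseudo-closed immersion} if every $f_n$ is a closed immersion. It is
\emph{adic} if $f^*(\CK)\CO_\FX$ is an ideal of definition. The choice of
$\CJ$ and $\CK$ is immaterial.

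A morphism of pseudo-finite type is \emph{smooth} (\emph{unramified},
\emph{\'etale}) if, whenever $Z$ is an affine $\FY$-scheme and $Z'\subset Z$
is defined by an ideal of square zero, each $\FY$-morphism $Z'\to\FX$ has at
least one (at most one, exactly one) extension to $Z$. A morphism has one of
these properties \emph{at} $x$ if its restriction to an open neighborhood of
$x$ has it.

Let $\FU\subset\FX$ and $\FV\subset\FY$ be open, with $f(\FU)\subset\FV$.
Each of the three properties passes from $f$ to $\FU\to\FV$, and from
$\FU\to\FV$ to $\FU\to\FY$. This is because $Z'$ and $Z$ have the same points
and open immersions of locally noetherian schemes are of finite type.
\end{parraf}

\begin{parraf}\label{affine}
The notation $f\colon\spf(A)\to\spf(B)$ will always mean that $A$ and $B$ are
noetherian adic rings with ideals of definition $J$ and $K$, and that
$KA\subset J$. Such an $f$ is a pseudo-closed immersion exactly when all the
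maps $B\to A/J^m$ are onto. It is of pseudo-finite type exactly when $A/J$ is
a finitely generated $B$-algebra. In that case $A/J^2$ is finitely generated
too, by lifts of generators of $A/J$ together with generators of the ideal
$J$.

The affine $\spf(B)$-schemes are the spectra of the discrete $B$-algebras
killed by a power of $K$, which we call \emph{test algebras}. The conditions
in \ref{defs} thus concern the liftings to $R$ of continuous
$B$-homomorphisms $A\to R/Q$, where $R$ is a test algebra and $Q^2=0$. If $f$
is smooth, then by induction liftings exist for every nilpotent ideal $Q$.
\end{parraf}

\begin{parraf}\label{completion}
Let $\FY'\subset\FY$ be the closed formal subscheme defined by a coherent
ideal $\CI$. The \emph{completion} $\FY_{/\FY'}$ is the space of $\FY'$ with
the sheaf $\varprojlim\CO_\FY/(\CI+\CK)^m$. A \emph{completion morphism} is a
morphism that is $\FY$-isomorphic to the canonical map $\FY_{/\FY'}\to\FY$ for
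some $\FY'$. For $\FY=\spf(B)$ these are the morphisms given by
$B\to\varprojlim B/I^m$, where $I$ is an ideal containing $K$.

Recall that the completion $\widehat R$ of a noetherian ring $R$ at an ideal
$I$ is noetherian, $I\widehat R$-adic and flat over $R$, and that
$\widehat R/I^m\widehat R=R/I^m$ \cite[Chapter 10]{AM}.
\end{parraf}

\begin{parraf}\label{standard}
Put $P=B[T_1,\dots,T_n]$ and $\partial_i=\partial/\partial T_i$. Let $R$ be a
$B$-algebra and $Q\subset R$ an ideal of square zero. For $g\in P$,
$t\in R^n$ and $v_1,\dots,v_n\in Q$, Taylor's formula reads
\begin{equation}\label{taylor}
g(t+v)=g(t)+\sum_i\partial_ig(t)\,v_i .
\end{equation}
Let $g_1,\dots,g_r\in P$, and let $h\in P$ be a multiple of an $r\times r$
minor $\Delta$ of the matrix $(\partial_ig_j)$, with $\Delta=1$ if $r=0$. The
algebra
\[
C=P_h/\langle g_1,\dots,g_r\rangle
\]
is called \emph{standard smooth}. As is well known, \emph{every
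$B$-homomorphism $C\to R/Q$ lifts to $R$, and the lifting is unique if $r=n$.}

Indeed, let $t\in R^n$ lift the images of the $T_i$. Then $g_j(t)\in Q$, and
$h(t)$ is a unit, hence so is $\Delta(t)$. By \eqref{taylor}, the liftings are
the maps $T\mapsto t+v$, where the $v_i\in Q$ satisfy
$\sum_i\partial_ig_j(t)\,v_i=-g_j(t)$ for all $j$. Set the $n-r$ unknowns not
involved in $\Delta$ equal to zero. Cramer's rule then gives a unique solution
for the others, and it lies in $Q$.
\end{parraf}

\section{Pseudo-closed immersions and completions}\label{sec2}

We begin by passing from information modulo $J^2$ to information modulo all
powers of $J$. The argument is that of \cite{S}, with an ideal of definition
in place of the maximal ideal.

\begin{lem}\label{onto}
Let $Q$ be a nilpotent ideal of a ring $R$. If a subring $S\subset R$
satisfies $S+Q^2=R$, then $S=R$.
\end{lem}

\begin{proof}
We have $Q=(S\cap Q)+Q^2$. Taking products gives $Q^j\subset S+Q^{j+1}$ for
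all $j\ge1$. Hence $R=S+Q^2=S+Q^3=\dots=S$.
\end{proof}

\begin{propo}\label{first}
Consider $f\colon\spf(A)\to\spf(B)$, a noetherian $B$-algebra $C$ and a
$B$-homomorphism $\varphi\colon C\to A$. Put $I=\varphi^{-1}(J)$, and let
\[
\varphi_m\colon C/I^m\longrightarrow A/J^m,\qquad m\ge2,
\]
be the induced maps.
\begin{enumerate}
\item If $\varphi_2$ is surjective, so is every $\varphi_m$.
\item If $\varphi_2$ is bijective and $f$ is smooth, every $\varphi_m$ is
bijective.
\end{enumerate}
\end{propo}

\begin{proof}
For (1), apply Lemma \ref{onto} to the image of $\varphi_m$.

For (2), note that $KC\subset I$, so $C/I^m$ is a test algebra. By smoothness,
the map $A\to A/J^2\cong C/I^2$ lifts to $\psi\colon A\to C/I^m$. Since
$\psi(J)\subset I/I^m$, it induces $\psi_m\colon A/J^m\to C/I^m$. The
endomorphism $\psi_m\varphi_m$ of $C/I^m$ is congruent to the identity modulo
$I^2$, so it is surjective by Lemma \ref{onto}. A surjective endomorphism of a
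noetherian ring is injective, because the kernels of its iterates stabilize.
Thus $\varphi_m$ is injective, and it is surjective by (1).
\end{proof}

\section{Unramified morphisms and smooth morphisms}\label{sec3}

Next we choose the equations of the algebra to which Proposition \ref{first}
will be applied. The choice does not involve any lifting property.

\begin{parraf}\label{equations}
Let $f\colon\spf(A)\to\spf(B)$ be of pseudo-finite type and let
$x\in\spf(A)$. Take $a=(a_1,\dots,a_n)\in A^n$ whose entries generate $A/J^2$
as a $B$-algebra. In $P=B[T_1,\dots,T_n]$ consider the ideals
\[
I=\{g\mid g(a)\in J\},\qquad L=\{g\mid g(a)\in J^2\}.
\]
They satisfy
\[
P/I=A/J,\qquad P/L=A/J^2,\qquad I^2\subset L\subset I,\qquad KP\subset I .
\]
For $g\in P$, let $g(x)$ be the image of $g(a)$ in the residue field $k(x)$,
and put
\[
dg(x)=(\partial_1g(x),\dots,\partial_ng(x))\in k(x)^n .
\]
Let $V\subset k(x)^n$ be the span of the vectors $dg(x)$ with $g\in L$. We fix
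$g_1,\dots,g_r\in L$ such that $dg_1(x),\dots,dg_r(x)$ is a basis of $V$.
\end{parraf}

\begin{propo}\label{unram}
In the situation of \ref{equations}, if $f$ is unramified, then $r=n$.
\end{propo}

\begin{proof}
Let $v\in k(x)^n$ be orthogonal to $V$, and let $k(x)[\varepsilon]$ be the
ring of dual numbers. By \eqref{taylor}, the $B$-homomorphism
$P\to k(x)[\varepsilon]$ given by $T_i\mapsto T_i(x)+\varepsilon v_i$ kills
$L$. It therefore defines a lifting $A\to P/L\to k(x)[\varepsilon]$ of the
canonical map $A\to k(x)$. Distinct vectors $v$ give distinct liftings, so
$v=0$ is the only one. Hence $V=k(x)^n$.
\end{proof}

\begin{propo}\label{smooth}
In the situation of \ref{equations}, if $f$ is smooth, then there is
$h_0\in P$ with $h_0(x)\neq0$ and
\[
h_0L\subset\langle g_1,\dots,g_r\rangle+I^2 .
\]
\end{propo}

\begin{proof}
The ideal $N=L/I^2$ of the test algebra $P/I^2$ has square zero. So
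$A\to A/J^2=P/L$ lifts to a $B$-homomorphism $\sigma\colon A\to P/I^2$. We
have $\sigma(J)\subset I/I^2$, whence $\sigma(J^2)=0$. Write
$\sigma(a_i)=T_i-\nu_i$ with $\nu_i\in N$. For $g\in L$, formula
\eqref{taylor} gives
\[
0=\sigma(g(a))=g(T-\nu)=g-\sum_i(\partial_ig)\,\nu_i
\qquad\text{in } P/I^2 .
\]
The image of $g$ in $N\otimes_Pk(x)$ is therefore
$\sum_i\nu_i\otimes\partial_ig(x)$, which is a linear function of $dg(x)$. It
follows that the images of $g_1,\dots,g_r$ span $N\otimes_Pk(x)$.

Since $P/I=A/J$, the field $k(x)$ is the residue field of $P$ at the prime
$\{g\mid g(x)=0\}$. The $P$-module $N$ is finitely generated, so by
Nakayama's lemma its quotient by $g_1,\dots,g_r$ is killed by some $h_0$
outside that prime.
\end{proof}

\section{Structure theorems}\label{sec4}

The three factorizations \cite[Theorems 7.11, 7.12 and 7.13]{AJP2} now come
from a single construction.

\begin{thm}\label{main}
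Let $f\colon\FX\to\FY$ in $\sfn$ be unramified, \'etale or smooth at a point
$x$. On a suitable open neighborhood $\FU$ of $x$, the morphism $f$ is a
composite in $\sfn$
\[
\FU\xrightarrow{\ \kappa\ }\FX'\xrightarrow{\ f'\ }\FY
\]
of the following kind.
\begin{enumerate}
\item In the unramified case, $\kappa$ is a pseudo-closed immersion and $f'$
is adic and \'etale.
\item In the \'etale case, $\kappa$ is a completion morphism and $f'$ is adic
and \'etale.
\item In the smooth case, $\kappa$ is a completion morphism and $f'$ is adic
and smooth.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{defs} we may suppose that $f\colon\spf(A)\to\spf(B)$ is itself
unramified, \'etale or smooth. Use the notation of \ref{equations}, and choose
an $r\times r$ minor $\Delta$ of $(\partial_ig_j)$ with $\Delta(x)\ne0$. Put
$h=\Delta$ in case (1). In cases (2) and (3) put $h=h_0\Delta$, with $h_0$ as
in Proposition \ref{smooth}. Define
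\[
C=P_h/\langle g_1,\dots,g_r\rangle,\qquad
\HC=\varprojlim C/K^mC,\qquad \FX'=\spf(\HC).
\]
The morphism $f'\colon\FX'\to\spf(B)$ is adic and of pseudo-finite type.
Continuous $B$-homomorphisms from $\HC$ to a test algebra are the same as
$B$-homomorphisms from $C$. So $f'$ is smooth by \ref{standard}. In cases (1)
and (2) we have $r=n$ by Proposition \ref{unram}, and $f'$ is \'etale.

Let $\FU=\spf(A')$ be the open neighborhood of $x$ on which $h(a)$ does not
vanish, and put $J'=JA'$. Then
\[
A'/J'^2=(P/L)_h=C/LC,\qquad A'/J'=(P/I)_h=C/IC .
\]
By \ref{standard}, the surjection $C\to A'/J'^2$ lifts successively to all the
rings $A'/J'^m$. In the limit we get a $B$-homomorphism
$\varphi\colon C\to A'$ with $\varphi^{-1}(J')=IC$. As
$\varphi(KC)\subset J'$, it extends to a continuous map $\HC\to A'$, that is,
to a $\FY$-morphism $\kappa\colon\FU\to\FX'$. Since $KC\subset IC$, the induced
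maps are
\[
\varphi_m\colon\ \HC/I^m\HC=C/I^mC\longrightarrow A'/J'^m .
\]
They are surjective by Proposition \ref{first}(1), so $\kappa$ is a
pseudo-closed immersion.

In cases (2) and (3), Proposition \ref{smooth} gives $LC=I^2C$, which says
that $\varphi_2$ is bijective. Since $f|_\FU$ is smooth, all the $\varphi_m$
are bijective by Proposition \ref{first}(2). Hence
$A'=\varprojlim\HC/I^m\HC$ as a topological $\HC$-algebra, and $\kappa$ is a
completion morphism.
\end{proof}

\begin{ex}
The map $\varphi$ sends $T_i$ to $a_i$ only modulo $J'^2$, and this freedom is
necessary. Take $B=\mathbb Q$, $A=\mathbb Q[[t]]$, $J=\langle t\rangle$ and
$a=(t,e^t-1)$. No nonzero polynomial vanishes at $a$. However,
$L=\langle T_2-T_1\rangle+I^2$, and the construction presents $A$ as the
completion of $C=\mathbb Q[T_1,T_2]/\langle T_2-T_1\rangle$ at the origin.
\end{ex}

We close with the description of completion morphisms given in
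\cite[Theorem 7.5]{AJP2}.

\begin{thm}\label{compl}
For $f\colon\FX\to\FY$ in $\sfn$, with $f_0$ as in \ref{defs}, each of the
following statements implies the others:
\begin{enumerate}
\item $f$ is a completion morphism;
\item $f$ is flat and is a pseudo-closed immersion;
\item $f$ is \'etale and $f_0$ is a closed immersion;
\item $f$ is smooth and is a pseudo-closed immersion.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\imp$ (2) and (3). Over an affine open subset of $\FY$, the morphism $f$
is given by $B\to\HB=\varprojlim B/I^m$. So it is a pseudo-closed immersion,
and in particular $f_0$ is a closed immersion. It is flat because its maps on
stalks are filtered direct limits of flat maps $B\to\HB$. A test algebra $R$
receives at most one continuous $B$-homomorphism from $\HB$, and it receives
one exactly when $IR$ is nilpotent. This condition is unchanged on dividing
$R$ by an ideal of square zero. Thus liftings exist and are unique locally on
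$\FY$. Being unique they glue, and $f$ is \'etale.

In the remaining implications $f_0$ is a closed immersion. A formal scheme in
$\sfn$ is affine as soon as a subscheme of definition is affine
(\emph{cf.} \cite[\S10.6]{EGA1}). So the preimage of an affine open subset
$\spf(B)\subset\FY$ has the form $\spf(A)$. Let $I\supset K$ be the kernel of
$B\to A/J$, so that $B/I=A/J$.

(3) $\imp$ (4). Put $R=A/(IA+J^2)$. The projection $A\to R$ and the composite
$A\to A/J=B/I\to R$ agree modulo the square zero ideal $JR$. Since $f$ is
unramified they are equal, so $J=IA+J^2$. If $S$ is the image of $B$ in $A$,
then
\[
A=S+J=S+I(S+J)+J^2=S+J^2 .
\]
By Lemma \ref{onto}, all the maps $B\to A/J^m$ are onto.

(2) or (4) $\imp$ (1). The maps $u_m\colon B/I^m\to A/J^m$ are surjective, and
their kernels are nilpotent, being contained in $I/I^m$. It suffices to prove
them injective, for then $f$ identifies $\FX$ with the completion of $\FY$
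along $X_0$. The surjectivity of $u_2$ gives $J=IA+J^2$. Since $J$ lies in the
Jacobson radical of $A$, Nakayama's lemma gives $J=IA$.

If $f$ is smooth, the projection $A\to A/J^m$ lifts through $u_m$ to a
$B$-homomorphism $A\to B/I^m$. This map kills $I^mA=J^m$, so it induces a left
inverse of $u_m$.

Suppose that $f$ is flat. Every prime of $B/I^m$ is of the form $y=f(x)$, and
the localization of $u_m$ at it is
\[
\CO_{\FY,y}/I^m\CO_{\FY,y}\longrightarrow\CO_{\FX,x}/I^m\CO_{\FX,x}.
\]
This homomorphism is flat and local, hence faithfully flat, hence injective.
Therefore $u_m$ is injective.
\end{proof}

\end{document}
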